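\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cyc}{\mathsf{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Detecting the geometry of random configurations]{Detecting the Geometry of Random Configurations on a High-Dimensional Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $n$ uniform points on a $d$-dimensional torus and join those which are close in the $l^\infty$ distance, the radius being chosen so that each edge has probability $p$. We find the dimension beyond which this graph, hence its Rips-Vietoris complex, cannot be told from the Erd\H{o}s-R\'enyi one. For all $1/n\le p\le 1/2$, the total variation distance between the two models tends to $0$ if $d\gg np\log^{3/2}(1/p)$, and to $1$ if $d\ll np\log^{3/2}(1/p)$. This closes the polynomial gap left by Bangachev and Bresler, and shows that no test has a better threshold than the signed count of $4$-cycles. The proof replaces the coordinates one at a time by independent coins. Each replacement is estimated by a chaos expansion, once we have shown that the other coordinates contain an exactly independent noise.
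\end{abstract}

\maketitle

\section{Motivation}

Many networks are modeled by giving each node a hidden position and linking the nodes which are close. In a sensor network the position is a point of the plane. In data analysis it is a list of features, which may be very long. The observer usually sees only the graph, or the simplicial complex formed by its cliques. Before reading any topological information from this complex, one should know whether it retains a trace of the underlying space at all. When the dimension is large enough it does not: the graph has nearly the law of the Erd\H{o}s-R\'enyi graph $G(n,p)$. The detection problem asks at which dimension this happens.

For points on a sphere, the question goes back to Devroye, Gy\"orgy, Lugosi and Udina \cite{DGLU}. Bubeck, Ding, Eldan and R\'acz \cite{BDER} proved that for fixed $p$ the transition occurs at $d\asymp n^3$, and that a signed count of triangles reaches it. Sparse spherical graphs are studied, among other places, in \cite{BBN,LMSY}.

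We consider the torus with the $l^\infty$ distance, where the picture is different. Convergence to $G(n,p)$ as $d\to\infty$, with $n$ fixed, is proved in \cite{FGKS}. The work closest to ours is that of Bangachev and Bresler \cite{BB}. Up to logarithmic factors, and for $np$ and $d$ at least a small power of $n$, they show the following. Signed $4$-cycles detect the geometry when $d\ll np$, whereas signed triangles need $d\ll (np)^{3/4}$. No polynomial of low degree does better than $4$-cycles. Finally, detection is impossible when
\[
d\gg \max(n^{3/2}p,\ n).
\]
This is the best impossibility result that we know of. It leaves open whether some test, perhaps a very costly one, succeeds in between. For $p=1/2$, the undecided range is $n\ll d\ll n^{3/2}$, and it widens for very sparse graphs. The $l^q$ distances with finite $q$ are treated in \cite{BB,BGPS}.

We settle this question. Let $G_d(n,p)$ be the geometric graph, and set
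\begin{equation}\label{eq:theta}
\theta=\frac{(np)^2\log^3(1/p)}{d^2}.
\end{equation}
We prove that there is an absolute constant $C$ such that, for all $n$, all $d$ and all $1/n\le p\le 1/2$,
\begin{equation}\label{eq:main}
1-\frac{C}{\theta}\ \le\ \TV\bigl(G_d(n,p),\,G(n,p)\bigr)\ \le\ C\,\theta .
\end{equation}
The transition thus occurs at $d\asymp np\log^{3/2}(1/p)$, with no logarithmic loss. This is $d\asymp n$ for fixed $p$, and $d\asymp\log^{3/2}n$ for a fixed mean degree. The upper bound is our main contribution. The lower bound is a sharper analysis of the test of \cite{BB}.

Our starting point is the method by which Decreusefond, Ferraz, Randriambololona and Vergne \cite{DFRV} computed the moments of simplex counts in this very geometry. It has two ingredients. The $l^\infty$ distance tensorizes, so the probability of a pattern is the $d$-th power of an integral on the circle. Second moments are then read from an orthogonal chaos decomposition. In \cite{DFRV} the dimension is fixed and the expansion is applied to a count. Here the dimension is the large parameter, and we expand a likelihood ratio.

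Tensorization means that each coordinate cuts a random set of pairs, and that the graph consists of the pairs cut by no coordinate. As in Lindeberg's method, we replace the coordinates one at a time by independent coins. A replacement is hard to notice only if it is hidden by some independent noise, and the geometric model has no such noise at first sight. The main new step is to find it. After a suitable conditioning, the pairs cut by a block of coordinates have exactly the law of the union of a Bernoulli set and an independent remainder. The coordinates outside this block are revealed, which confines the computation to a graph of density at most $2p$. This is how all densities are treated at once.

Some of our tools are borrowed. The product structure and an expansion over connected graphs are also used in \cite{BB}, to estimate the signed counts of small subgraphs. Inserting structures one at a time in an Erd\H{o}s-R\'enyi graph is the approach of \cite{BBN} to random intersection graphs. Large clusters are controlled by the tree identity of O.~Penrose \cite{Pen}. The positivity needed to extract the noise comes from an induction in the style of the Lov\'asz local lemma, see \cite{SS}.

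Sections 2 and 3 describe the model and recall the probabilistic tools. Section 4 computes the probabilities of small subgraphs. Section 5 uses second moments to obtain the lower bound in \eqref{eq:main} and to estimate the effect of a single coordinate. The noise is extracted in Section 6. Section 7 proves the upper bound and draws a consequence for homology. Two computations are left to the appendices.

\section{Graphs and complexes on the torus}

The letters $c$ and $C$ stand for positive absolute constants, which may change from line to line. A graph on $[n]=\{1,\dots,n\}$ is identified with its set of edges. We write $|H|$ for the number of edges of $H$, $v(H)$ for the number of vertices they cover, and $H[V]$ for the subgraph induced on $V$. Connectedness refers to the covered vertices. The cycle of length $r$ is denoted by $\cyc_r$. A connected graph with exactly one cycle is called unicyclic; it has as many edges as vertices.

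Let $\T=\mathbb{R}/\mathbb{Z}$ and, for $x,y\in\T^d$, let $\rho_d(x,y)=\max_k \operatorname{dist}(x^k-y^k,\mathbb{Z})$. Throughout, $\lambda\in(0,1)$ is defined by
\[
p=(1-\lambda)^d .
\]

\begin{definition}
Let $x_1,\dots,x_n$ be independent and uniform on $\T^d$. The graph $G_d(n,p)$ contains the pair $uw$ if and only if $\rho_d(x_u,x_w)<(1-\lambda)/2$. Its Rips-Vietoris complex $\mathcal R_d(n,p)$ is the simplicial complex whose simplices are the cliques of $G_d(n,p)$.
\end{definition}

\begin{definition}
A \emph{layer} is a random set of pairs of $[n]$; we say that it \emph{cuts} these pairs. A \emph{Bernoulli layer} cuts each pair independently with probability $\lambda$. A \emph{geometric layer} is built from independent uniform points $x_1,\dots,x_n$ of $\T$. It cuts $uw$ if and only if
\[
x_u-x_w\in I:=\Bigl[\frac{1-\lambda}{2},\,\frac{1+\lambda}{2}\Bigr].
\]
\end{definition}

Thus $G_d(n,p)$ is the set of pairs cut by none of $d$ independent geometric layers. With $d$ independent Bernoulli layers instead, we obtain $G(n,p)$.

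\section{Total variation and chaos expansions}

We write $\TV(X,X')$ for the total variation distance between the laws of $X$ and $X'$. By convexity, for any map $F$ and any random element $Z$,
\begin{equation}\label{eq:convex}
\TV\bigl(F(Z,X),F(Z,X')\bigr)\le \E\,\TV\bigl(\mathrm{Law}(X\mid Z),\mathrm{Law}(X'\mid Z)\bigr).
\end{equation}

Let $(g_e)$ be a finite family of independent, centered, bounded random variables, and put $g^H=\prod_{e\in H}g_e$. The products $g^H$ are orthogonal, so that for real coefficients $a_H$,
\begin{equation}\label{eq:isometry}
\E\Bigl(\sum_H a_H\,g^H\Bigr)^2=\sum_H a_H^2\prod_{e\in H}\E g_e^2 .
\end{equation}
This is the discrete form of the isometry formula for chaos expansions. For the terms which are too large in $L^2$, we use the following identity of \cite{Pen}.

\begin{lemma}\label{lem:tree}
Let $K$ be a graph on a vertex set $V$. To each spanning tree $T$ of $K$ one can associate a set $X(T)\subset K\setminus T$ such that, for all real numbers $(a_e)$,
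\[
\sum_{H}\ \prod_{e\in H}a_e=\sum_T\ \prod_{e\in T}a_e\prod_{e\in X(T)}(1+a_e),
\]
where $H$ runs over the connected subgraphs of $K$ which span $V$.
\end{lemma}

\begin{proof}
Order the edges of $K$. Let $X(T)$ consist of the edges $e\notin T$ which are larger than every edge of the path of $T$ joining the endpoints of $e$. Then $T$ is the minimal spanning tree of $H$ if and only if $T\subset H\subset T\cup X(T)$. It remains to group the graphs $H$ by their minimal spanning tree.
\end{proof}

\section{First order moments}

Consider one geometric layer. Let $f_e$ be the indicator that it cuts $e$, and set
\[
\xi_e=f_e-\lambda,\qquad \zeta(H)=\E\prod_{e\in H}\xi_e,\qquad \zeta(\emptyset)=1 .
\]
Along the edges of a forest, the differences $x_u-x_w$ are independent and uniform. The corresponding $f_e$ are therefore independent Bernoulli variables of parameter $\lambda$.

\begin{lemma}\label{lem:zeta}
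The coefficients $\zeta(H)$ have the following properties.
\begin{enumerate}[i)]
\item $\zeta$ is multiplicative over connected components, and $\zeta(H)=0$ if $H$ has a bridge.
\item If $H$ is connected, then $|\zeta(H)|\le(2\lambda)^{v(H)-1}$.
\item We have $|\zeta(\cyc_r)|\le\lambda^{r-1}$. If $\lambda<1/3$, then $\zeta(\cyc_3)=-\lambda^3$.
\item With $\mu=\min(\lambda,1-\lambda)$, we have $\zeta(\cyc_4)=\frac23\mu^3-\mu^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplicativity follows from the independence of the points. If $e$ is a bridge, translate all the points on one side of $e$ by the same independent uniform variable. This changes neither the joint law nor the other factors, and it averages $\xi_e$ to $0$.

For ii), keep only the factors on a spanning tree, and use $|\xi_e|\le1$ and $\E|\xi_e|\le2\lambda$.

Every proper subgraph of a cycle is a forest. Expanding the product thus gives $\zeta(\cyc_r)=\E\prod_e f_e-\lambda^r$, and $0\le \E\prod_e f_e\le\lambda^{r-1}$. If $\lambda<1/3$, three elements of $I$ cannot sum to an integer, so $\E\prod_e f_e=0$ when $r=3$.

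Finally, $\zeta(\cyc_4)=\int_\T(\xi*\xi)^2$ with $\xi=\mathbf 1_I-\lambda$. Up to a sign, $\xi$ is the centered indicator of an arc of length $\mu\le1/2$. Hence $\xi*\xi$ is a translate of $y\mapsto(\mu-|y|)_+-\mu^2$ on $[-1/2,1/2]$, which gives iv).
\end{proof}

\begin{theorem}\label{th:subgraph}
Let $B$ be the set of pairs cut by none of $a$ geometric layers and $b$ Bernoulli layers, all independent, and let $p_B=(1-\lambda)^{a+b}$. If $H$ is a forest, then $\P(H\subset B)=p_B^{|H|}$. If $H$ is unicyclic and its cycle has length $r$, then
\[
\P(H\subset B)=p_B^{|H|}\Bigl(1+\frac{\zeta(\cyc_r)}{(\lambda-1)^r}\Bigr)^a .
\]
For $\lambda\le1/4$, the latter is at most $p_B^{|H|}\,e^{4a\lambda^3}$.
\end{theorem}

\begin{proof}
Since $1-f_e=(1-\lambda)\bigl(1+\xi_e/(\lambda-1)\bigr)$, the independence of the layers gives
\[
\P(H\subset B)=p_B^{|H|}\Bigl(\sum_{H'\subset H}\frac{\zeta(H')}{(\lambda-1)^{|H'|}}\Bigr)^a .
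\]
Only the subgraphs $H'$ without a bridge contribute. For $\lambda\le 1/4$, Lemma~\ref{lem:zeta} iii) yields $|\zeta(\cyc_r)|(1-\lambda)^{-r}\le4\lambda^3$ for every $r\ge3$.
\end{proof}

\begin{corollary}\label{cor:eta}
A given $4$-cycle is contained in $G_d(n,p)$ with probability $p^4(1+\eta)$, where $\eta\ge c\log^3(1/p)/d^2$.
\end{corollary}

\begin{proof}
Let $y=\log(1/p)/d=-\log(1-\lambda)$ and $z=\zeta(\cyc_4)(1-\lambda)^{-4}$. If $\lambda\le1/2$, then $z\ge\lambda^3/6\ge y^3/48$. If $\lambda>1/2$, then $y>\log2$ and $z=\frac23e^y-1\ge cy^3$. In both cases $\eta=(1+z)^d-1\ge dz\ge c\,dy^3$.
\end{proof}

\section{Second order moments}

The excess of $4$-cycles in Corollary~\ref{cor:eta} can be observed as soon as $\theta$ is large. The variance computation is given in Appendix A.

\begin{theorem}\label{th:lower}
For $1/n\le p\le1/2$, we have $\TV(G_d(n,p),G(n,p))\ge1-C/\theta$. This bound is achieved by thresholding a signed count of $4$-cycles.
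\end{theorem}

We now estimate how visible a single geometric layer is in the presence of noise. For the rest of the paper, we fix
\[
t=\frac1{251},\qquad s=\frac{t}{1-t}=\frac1{250},\qquad \kappa=\frac s5 .
\]

\begin{definition}
Let $B$ be a graph on $[n]$ and let $\Gamma\subset[n]$. For $e\in B$, put $t_e=t$ if $e$ has an endpoint in $\Gamma$, and $t_e=0$ otherwise. The \emph{noise of $(B,\Gamma)$} is the random subset of $B$ which contains each edge $e$ independently with probability $t_e$.
\end{definition}

Given an integer $L\ge3$, we define
\begin{align*}
\sigma(B,\Gamma)&=\sum_{\substack{H\subset B\text{ connected}\\ 2\le v(H)\le L}}\zeta(H)^2\prod_{e\in H}\frac{2}{\max(t_e,\lambda)},\\
\tau(B)&=\sum_{v>L}(4\lambda)^{v-1}M_v(B).
\end{align*}
Here $M_v(B)$ counts the pairs $(T,e)$ such that $T\subset B$ is a tree with $v$ vertices and $e\in B\setminus T$ joins two vertices of $T$.

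\begin{theorem}\label{th:one}
Let $\lambda\le1/2$. Let $N$ be the noise of $(B,\Gamma)$, and let $S$ and $S'$ be a geometric layer and a Bernoulli layer, both independent of $N$. Then
\[
\TV\bigl(N\cup(S\cap B),\,N\cup(S'\cap B)\bigr)\le C\Bigl(\sqrt{\sigma(B,\Gamma)}+\tau(B)\Bigr).
\]
\end{theorem}

\begin{proof}
We write $\sigma$ and $\tau$ for short, and we may assume that both are at most $1$.

The indicators $(\omega_e)_{e\in B}$ of the set $N\cup(S'\cap B)$ are independent, with means $q_e=t_e+(1-t_e)\lambda$. Let $\E_0$ be the expectation under this law. Given the points $x$ which define $S$, the indicators of $N\cup(S\cap B)$ are independent with means $q_e+(1-t_e)\xi_e$. The likelihood ratio is therefore
\[
\Lambda=\E_x\prod_{e\in B}(1+\xi_eg_e)=\sum_{H\subset B}\zeta(H)\,g^H,
\qquad g_e=\frac{(1-t_e)(\omega_e-q_e)}{q_e(1-q_e)} .
\]
Each factor $1+\xi_eg_e$ is nonnegative. Moreover,
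\[
\E_0g_e=0,\qquad \E_0|g_e|\le2,\qquad \E_0g_e^2=\frac{1-t_e}{q_e(1-\lambda)}\le\frac2{\max(t_e,\lambda)} .
\]

We first treat the small components. For $W\subset[n]$, let $\Lambda_W$ be the sum of $\zeta(H)g^H$ over the graphs $H\subset B[W]$ whose components all have at most $L$ vertices. By \eqref{eq:isometry} and the multiplicativity of $\zeta$,
\begin{equation}\label{eq:small}
\E_0\Lambda_W=1,\qquad \E_0\Lambda_W^2\le e^\sigma .
\end{equation}

We turn to the large components. For $|V|>L$, let $\phi(V)$ be the sum of $\zeta(H)g^H$ over the connected graphs $H\subset B[V]$ which span $V$. Lemma~\ref{lem:tree} gives
\[
\phi(V)=\sum_T\E_x\Bigl[\prod_{e\in T}\xi_eg_e\prod_{e\in X(T)}(1+\xi_eg_e)\Bigr].
\]
For fixed $x$, all these factors are independent under $\E_0$, and those indexed by $X(T)$ are nonnegative with mean $1$. Each spanning tree $T$ therefore contributes at most
\[
\E_x\prod_{e\in T}2|\xi_e|\le(4\lambda)^{|V|-1}
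\]
to $\E_0|\phi(V)|$. If $B[V]$ is a tree or fails to connect $V$, then $\phi(V)=0$, by Lemma~\ref{lem:zeta} i) in the first case. Otherwise each spanning tree can be completed by a further edge of $B[V]$. Consequently,
\begin{equation}\label{eq:large}
\sum_{|V|>L}\E_0|\phi(V)|\le\tau .
\end{equation}

Now group the graphs $H$ according to the vertex sets of their large components. We obtain
\[
\Lambda=\Lambda_{[n]}+\sum_{\mathcal V}\Lambda_{[n]\setminus\bigcup\mathcal V}\ \prod_{V\in\mathcal V}\phi(V),
\]
where $\mathcal V$ runs over the nonempty families of disjoint sets of size larger than $L$. The factors of each term depend on disjoint sets of edges, so they are independent. By \eqref{eq:small} and \eqref{eq:large},
\[
\E_0|\Lambda-1|\le\sqrt{e^\sigma-1}+e^{\sigma/2}(e^\tau-1)\le C(\sqrt\sigma+\tau).
\]
The total variation distance is half of the left-hand side.
\end{proof}

\section{Noise in geometric layers}

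Theorem~\ref{th:one} needs an independent noise, and we now show that geometric layers supply one. The argument rests on the following lemma, proved in Appendix B. It concerns a random set whose elements must be assigned distinct labels.

\begin{lemma}\label{lem:deconv}
Let $E$ and $K$ be finite sets with $|E|\le\kappa/\lambda$. Let $b_{ke}\in[0,5\lambda]$, for $k\in K$ and $e\in E$, satisfy $\sum_{k\in K}b_{ke}\ge1/50$ for every $e\in E$. For $A\subset E$, set
\[
\pi(A,K)=\sum_{\substack{\iota:A\to K\\ \text{injective}}}\ \prod_{e\in A}b_{\iota(e)e}.
\]
Then the probability measure proportional to $\pi(\cdot,K)$ is the law of $R\cup N$, where $R$ and $N$ are independent and $N$ contains each element of $E$ independently with probability $t$.
\end{lemma}

\begin{proposition}\label{prop:noise}
Let $\lambda$ be smaller than a suitable absolute constant, and let $j=\lceil1/(4\lambda)\rceil$. Fix a graph $B$ on $[n]$. Let $U$ be the set of edges of $B$ cut by at least one of $j$ independent layers, which are either all geometric or all Bernoulli. There are random sets $\Gamma\subset[n]$ and $R,N\subset B$ such that:
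\begin{enumerate}[i)]
\item $R\cup N$ has the law of $U$;
\item conditionally on $(\Gamma,R)$, the set $N$ is the noise of $(B,\Gamma)$;
\item $\P(u\notin\Gamma)\le e^{-c/\lambda}$ for every vertex $u$ with $\deg_B(u)\le\kappa/\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
For Bernoulli layers we take $\Gamma=[n]$, which is possible since $1-(1-\lambda)^j\ge1-e^{-1/4}>t$. Assume now that the layers are geometric, and let $x_u^k$ be the point of the vertex $u$ in the layer $k$.

\emph{Step 1: a conditioning which decouples the vertices.}
Call $u$ \emph{mobile} in the layer $k$ if $x_u^k\in[0,1/4]$. Let $\F$ be the $\sigma$-algebra which records, in each layer, the set of mobile vertices and the points of all the other vertices. If $u$ is mobile in the layer $k$, let $S_u^k$ be the set of edges of $B$ at $u$ which are cut by this layer. Otherwise let $S_u^k=\emptyset$.

A pair of two mobile vertices is never cut, because $\lambda<1/2$. Hence, given $\F$, the set $S_u^k$ depends only on $x_u^k$, and the points of the mobile vertices are independent and uniform on $[0,1/4]$. It follows that the sets $S_u^k$ are conditionally independent given $\F$. Moreover, $U$ is the union of these sets and of an $\F$-measurable set.

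Let $u$ have degree at most $\kappa/\lambda$. For each edge $e$ at $u$, we have $\P(e\in S_u^k\mid\F)\le4\lambda$. Therefore $\P(S_u^k=\emptyset\mid\F)\ge1-4\kappa\ge4/5$, and
\[
b_{ke}:=\frac{\P(S_u^k=\{e\}\mid\F)}{\P(S_u^k=\emptyset\mid\F)}\in[0,5\lambda].
\]

\emph{Step 2: revealing the multiple cuts.}
Call the layer $k$ \emph{free} for $u$ if $S_u^k$ is empty, or consists of one edge which belongs to no $S_u^{k'}$ with $k'\ne k$. Let $K_u$ be the set of layers which are free for $u$. Let $\G$ be generated by $\F$, by the sets $K_u$, and by the sets $S_u^k$ with $k\notin K_u$. Let $E_u$ be the set of edges of $B$ at $u$ which lie in no $S_u^k$ with $k\notin K_u$.

A layer fails to be free either because its set has at least two edges, or because it shares its edge with another layer, which is then not free either. So the only constraint that $\G$ puts on $(S_u^k)_{k\in K_u}$ is the following: the nonempty sets among them are distinct singletons of $E_u$. These constraints concern different vertices separately. Thus, given $\G$, the sets
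\[
W_u=\bigcup_{k\in K_u}S_u^k
\]
are independent. If $\deg_B(u)\le\kappa/\lambda$, the conditional law of $W_u$ on the subsets of $E_u$ is proportional to $\pi(\cdot,K_u)$, with the weights $b_{ke}$ of Step 1.

\emph{Step 3: extracting the noise.}
Let $\Gamma$ be the set of vertices $u$ such that $\deg_B(u)\le\kappa/\lambda$ and $\sum_{k\in K_u}b_{ke}\ge1/50$ for every edge $e$ of $B$ at $u$. This set is $\G$-measurable.

For $u\in\Gamma$, Lemma~\ref{lem:deconv} lets us realize $W_u$ as $R_u\cup N_u$. Given $\G$, the sets $R_u$ and $N_u$ for $u\in\Gamma$, and $W_u$ for $u\notin\Gamma$, are all independent, and $N_u$ is given by coins of parameter $t$ on $E_u$. We extend $N_u$ by independent coins to all the edges of $B$ at $u$. This does not change $U$, since the edges at $u$ outside $E_u$ are already cut.

For each edge with an endpoint in $\Gamma$, we use the coin of its smallest endpoint in $\Gamma$ to define $N$. The set $R$ is the union of all the other contributions to $U$. This proves i) and ii).

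\emph{Step 4: the probability that $u\notin\Gamma$.}
Let $\deg_B(u)\le\kappa/\lambda$, and let $e$ be an edge at $u$. The variable $b_{ke}$ is a function of the layer $k$ alone, so $b_{1e},\dots,b_{je}$ are independent. Given $x_u^k$, the edges at $u$ are cut independently. Hence
\[
\E b_{ke}\ge\P(S_u^k=\{e\})=\tfrac14\,\lambda(1-\lambda)^{\deg_B(u)-1}\ge\lambda/5 ,
\]
and $\sum_{k\le j}b_{ke}$ has mean at least $1/20$. We apply Hoeffding's inequality and a union bound over the edges at $u$. With probability at least $1-\lambda^{-1}e^{-c/\lambda}$, all these sums are at least $1/25$.

The events $\{S_u^k\neq\emptyset\}$, $1\le k\le j$, are independent and have probability at most $\kappa/4$. Since $j\le1/\lambda$, with probability at least $1-e^{-c/\lambda}$ no more than $\kappa/\lambda$ of them occur. In that case at most $\kappa/\lambda$ layers are not free for $u$.

When both events hold, $\sum_{k\in K_u}b_{ke}\ge1/25-5\kappa\ge1/50$ for every $e$ at $u$, so that $u\in\Gamma$. For small $\lambda$, this gives iii) with a smaller $c$.
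\end{proof}

\section{Convergence}

We can now prove the upper bound in \eqref{eq:main}.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for all $n$, all $d$ and all $1/n\le p\le1/2$,
\[
\TV\bigl(G_d(n,p),\,G(n,p)\bigr)\le C\,\frac{(np)^2\log^3(1/p)}{d^2}.
\]
\end{theorem}

\begin{proof}
We may assume that $\theta$ is smaller than any prescribed absolute constant. Put $\varepsilon=np\lambda$. Since $np\ge1$ and $d\lambda\le\log(1/p)$,
\begin{equation}\label{eq:param}
\lambda\le\varepsilon,\qquad \varepsilon^2\log(1/p)\le\theta,\qquad d\lambda^3\le d\lambda\varepsilon^2\le\theta .
\end{equation}
In particular, $\lambda$ and $\varepsilon$ are as small as we wish.

For $0\le i\le d$, let $G^{(i)}$ be the set of pairs cut by none of $i$ geometric layers and $d-i$ Bernoulli layers. Then $G^{(0)}=G(n,p)$ and $G^{(d)}=G_d(n,p)$. By \eqref{eq:param} and the triangle inequality, it is enough to prove that
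\begin{equation}\label{eq:step}
\TV\bigl(G^{(i+1)},G^{(i)}\bigr)\le C\lambda\varepsilon^2\qquad(0\le i<d).
\end{equation}

\emph{Step 1: reduction to one layer.}
We build $G^{(i+1)}$ and $G^{(i)}$ from $d-1$ common layers and one last layer. The last layer is a geometric layer $S$ for the former and a Bernoulli layer $S'$ for the latter. Let $j=\lceil1/(4\lambda)\rceil$. Since $p\le1/2$ and $\lambda$ is small, $d\ge2/(3\lambda)\ge2j+1$. We can therefore choose $j$ common layers of the same type.

Let $B$ be the set of pairs cut by none of the other $d-1-j$ common layers. Its edge probability is $p_B=p(1-\lambda)^{-j-1}\le2p$. By Theorem~\ref{th:subgraph} and \eqref{eq:param},
\begin{equation}\label{eq:uni}
\P(H_0\subset B)\le2(2p)^{v(H_0)}\qquad\text{for every unicyclic }H_0 .
\end{equation}

Conditionally on $B$, we apply Proposition~\ref{prop:noise} to the $j$ chosen layers. The two graphs then have the laws of
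\[
B\setminus(R\cup N\cup S)\qquad\text{and}\qquad B\setminus(R\cup N\cup S').
\]
We use \eqref{eq:convex} with $Z=(B,\Gamma,R)$, then Theorem~\ref{th:one} and Jensen's inequality. This gives
\begin{equation}\label{eq:reduce}
\TV\bigl(G^{(i+1)},G^{(i)}\bigr)\le C\Bigl(\sqrt{\E\sigma(B,\Gamma)}+\E\tau(B)\Bigr).
\end{equation}
We choose
\[
L=\bigl\lfloor\tfrac17\log(1/\lambda)\bigr\rfloor ,
\]
so that $503^L\le1/\lambda$ and $L-1\ge\frac1{14}\log(1/\lambda)$.

\emph{Step 2: large components.}
By Cayley's formula and \eqref{eq:uni},
\[
\E M_v(B)\le\binom nv\,v^{v-2}\binom v2\cdot 2(2p)^v\le(2e\,np)^v .
\]
We may assume that $8e\varepsilon\le e^{-28}$, and then $(8e\varepsilon)^{L-1}\le\lambda^2$. Hence
\begin{equation}\label{eq:tau}
\E\tau(B)\le\frac1\lambda\sum_{v>L}(8e\varepsilon)^v\le\frac2\lambda(8e\varepsilon)^{L+1}\le C\lambda\varepsilon^2 .
\end{equation}

\emph{Step 3: small components.}
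Let $H$ be a connected graph with vertex set $V$, such that $v=|V|\le L$ and $\zeta(H)\ne0$. It has no bridge, so $v\ge3$ and $H$ contains a unicyclic graph $H_0$ which spans $V$.

Consider the layers which define $B$. We condition on the points of $V$ in the geometric ones, and on the coins of the pairs inside $V$ in the Bernoulli ones. This determines the event $\{H_0\subset B\}$. For a fixed $u\in V$, the pairs $uw$ with $w\notin V$ still belong to $B$ independently, with probability $p_B$.

Let $m=\lceil\kappa/(2\lambda)\rceil$. Since $L\le\kappa/(2\lambda)$, the inequality $\deg_B(u)>\kappa/\lambda$ requires at least $m$ such pairs. Its conditional probability is therefore at most
\[
\Bigl(\frac{e\,np_B}{m}\Bigr)^m\le\Bigl(\frac{4e\varepsilon}{\kappa}\Bigr)^m\le e^{-m}.
\]
Together with Proposition~\ref{prop:noise} iii), this yields
\[
\P(V\not\subset\Gamma\mid H_0\subset B)\le2L\,e^{-c/\lambda}\le(\lambda/2)^{L^2}.
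\]
The last inequality holds for small $\lambda$, because $L$ is logarithmic in $1/\lambda$.

The product $\prod_{e\in H}2/\max(t_e,\lambda)$ is at most $502^{|H|}$ when $V\subset\Gamma$, and at most $(2/\lambda)^{L^2}$ in all cases. By \eqref{eq:uni},
\begin{equation}\label{eq:H}
\E\Bigl[\mathbf 1_{\{H\subset B\}}\prod_{e\in H}\frac2{\max(t_e,\lambda)}\Bigr]\le2(2p)^v\bigl(502^{|H|}+1\bigr)\le4(2p)^v\,502^{|H|}.
\end{equation}

We now sum over $H$. If $v=3$, then $H$ is a triangle and $\zeta(H)^2=\lambda^6$. By \eqref{eq:H}, the triangles contribute to $\E\sigma(B,\Gamma)$ at most
\[
C(np)^3\lambda^6=C\lambda^3\varepsilon^3\le C\lambda^2\varepsilon^4 .
\]
For $4\le v\le L$, we use Lemma~\ref{lem:zeta} ii). The sum of $502^{|H|}$ over all graphs on $v$ given vertices is $503^{\binom v2}$. The graphs with $v$ vertices thus contribute at most
\[
4n^v(2p)^v(2\lambda)^{2v-2}\,503^{\binom v2}=\lambda^{-2}(8\varepsilon\lambda)^v\,503^{\binom v2}=:a_v .
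\]
For $v<L$, we have $a_{v+1}/a_v=8\varepsilon\lambda\,503^v\le8\varepsilon\le1/2$. Since $a_4=C\lambda^2\varepsilon^4$, we conclude that
\begin{equation}\label{eq:sigma}
\E\sigma(B,\Gamma)\le C\lambda^2\varepsilon^4 .
\end{equation}
Substituting \eqref{eq:tau} and \eqref{eq:sigma} in \eqref{eq:reduce} proves \eqref{eq:step}.
\end{proof}

\begin{remark}
The same bound holds when the points form a Poisson process of intensity $n$, as in \cite{DFRV}, and the Erd\H{o}s-R\'enyi graph is given the same random number $\nu$ of vertices. Indeed, the distance is a nondecreasing function of the number of vertices, and $\E\max(\nu,n)^2\le3n^2$.
\end{remark}

When $\theta\to0$, every limit theorem in law for the clique complex of $G(n,p)$ holds for $\mathcal R_d(n,p)$ as well. As an example, Kahle \cite[Theorem 1.1]{Kahle} proved the two assertions below for the clique complex of $G(n,p)$. Theorem~\ref{th:main} transfers them to the torus.

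\begin{corollary}
Fix $k\ge1$ and $\delta>0$. Let $n\to\infty$, with $1/n\le p\le1/2$ and $d/(np\log^{3/2}(1/p))\to\infty$. Let $\beta_k$ be the $k$-th rational Betti number of $\mathcal R_d(n,p)$.
\begin{enumerate}[i)]
\item If $np^{k+1}\ge(k/2+1+\delta)\log n$, then $\P(\beta_k=0)\to1$.
\item If $p\ge n^{-1/k+\delta}$ and $np^{k+1}\le(k/2+1-\delta)\log n$, then $\P(\beta_k=0)\to0$.
\end{enumerate}
\end{corollary}

\begin{remark}
The bounds \eqref{eq:main} locate the transition, but they do not give the limit of the distance when $\theta$ tends to a positive constant. The proof also relies on the $l^\infty$ distance, and we make no claim about other norms.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGPS} S.~Baguley, A.~G\"obel, M.~Pappik and L.~Schiller, \emph{Testing thresholds and spectral properties of high-dimensional random toroidal graphs via Edgeworth-style expansions}, Conference on Learning Theory, 2025.

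\bibitem{BB} K.~Bangachev and G.~Bresler, \emph{Detection of $L_\infty$ geometry in random geometric graphs: suboptimality of triangles and cluster expansion}, Conference on Learning Theory, 2024.

\bibitem{BBN} M.~Brennan, G.~Bresler and D.~Nagaraj, \emph{Phase transitions for detecting latent geometry in random graphs}, Probab. Theory Related Fields \textbf{178} (2020).

\bibitem{BDER} S.~Bubeck, J.~Ding, R.~Eldan and M.~Z. R\'acz, \emph{Testing for high-dimensional geometry in random graphs}, Random Structures Algorithms \textbf{49} (2016).

\bibitem{DFRV} L.~Decreusefond, E.~Ferraz, H.~Randriambololona and A.~Vergne, \emph{Simplicial homology of random configurations}, Adv. in Appl. Probab. \textbf{46} (2014).

\bibitem{DGLU} L.~Devroye, A.~Gy\"orgy, G.~Lugosi and F.~Udina, \emph{High-dimensional random geometric graphs and their clique number}, Electron. J. Probab. \textbf{16} (2011).

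\bibitem{FGKS} T.~Friedrich, A.~G\"obel, M.~Katzmann and L.~Schiller, \emph{Cliques in high-dimensional geometric inhomogeneous random graphs}, SIAM J. Discrete Math. \textbf{38} (2024).

\bibitem{Kahle} M.~Kahle, \emph{Sharp vanishing thresholds for cohomology of random flag complexes}, Ann. of Math. (2) \textbf{179} (2014).

\bibitem{LMSY} S.~Liu, S.~Mohanty, T.~Schramm and E.~Yang, \emph{Testing thresholds for high-dimensional sparse random geometric graphs}, ACM Symposium on Theory of Computing, 2022.

\bibitem{Pen} O.~Penrose, \emph{Convergence of fugacity expansions for classical systems}, in Statistical Mechanics: Foundations and Applications, Benjamin, 1967.

\bibitem{SS} A.~D. Scott and A.~D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005).

\end{thebibliography}

\appendix

\section{Proof of the lower bound}

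\subsection{Proof of Theorem \ref{th:lower}}
For $n\le3$, the parameter $\theta$ is bounded and there is nothing to prove. Let $n\ge4$, and take four disjoint sets $V_1,\dots,V_4$ of $m=\lfloor n/4\rfloor$ vertices each. Note that $m\ge n/7$, so $mp\ge1/7$. For a graph with adjacency matrix $A$, set
\[
Y=\sum_{u_i\in V_i}(A_{u_1u_2}-p)(A_{u_2u_3}-p)(A_{u_3u_4}-p)(A_{u_4u_1}-p).
\]
Under $G(n,p)$, the isometry \eqref{eq:isometry} gives $\E Y=0$ and $\Var Y\le(mp)^4$.

Under $G_d(n,p)$, we have $A_{uw}-p=\alpha(x_u-x_w)$, where $\alpha$ is an even function on $\T^d$. Let $\gamma=\alpha*\alpha$. Then
\[
\|\alpha\|_\infty\le1,\qquad\|\alpha\|_1\le2p,\qquad\|\gamma\|_\infty\le\|\alpha\|_2^2\le p .
\]
Let $h(x_1,\dots,x_4)$ be the summand of $Y$. Proper subgraphs of a $4$-cycle are forests, so Theorem~\ref{th:subgraph} and Corollary~\ref{cor:eta} give
\[
\E h=\|\gamma\|_2^2=p^4\eta,\qquad \E Y=(mp)^4\eta .
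\]

For $J\subset\{1,2,3,4\}$, let $h_J=\E[h\mid x_i,\ i\in J]$. Two summands which share exactly the vertices in the positions $J$ have covariance $\Var h_J$. Therefore
\[
\Var Y\le\sum_J m^{8-|J|}\Var h_J .
\]
If $|J|\le1$, then $h_J$ is constant, by translation invariance. Up to symmetry, four cases remain.
\begin{itemize}
\item For $J=\{1,2\}$, we have $h_J=\alpha(x_1-x_2)\,(\alpha*\gamma)(x_1-x_2)$. By Young's inequality, $\E h_J^2\le\|\alpha\|_1^2\|\gamma\|_2^2\le4p^6\eta$.
\item For $J=\{1,3\}$, we have $h_J=\gamma(x_1-x_3)^2$. Hence $\E h_J^2\le\|\gamma\|_\infty^2\|\gamma\|_2^2\le p^6\eta$.
\item For $J=\{1,2,3\}$, we have $\E h_J^2=\int(\alpha^2*\alpha^2)\,\gamma^2\le p^5\eta$.
\item For $J=\{1,2,3,4\}$, the identity $\alpha^2=p(1-p)+(1-2p)\alpha$ gives
\[
\E h^2=p^4(1-p)^4+(1-2p)^4p^4\eta\le p^4(1+\eta).
\]
\end{itemize}

Put $\theta'=(mp)^2\eta$, so that $\theta'\ge c\theta$ by Corollary~\ref{cor:eta}. Since $mp\ge1/7$, we obtain under $G_d(n,p)$
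\[
\E Y=(mp)^2\theta',\qquad \Var Y\le C(mp)^4(1+\theta').
\]
Consider the test which declares the graph geometric when $Y>(mp)^2\theta'/2$. By Chebyshev's inequality, its two error probabilities add up to at most $C(1+\theta')/\theta'^2$. This is at most $C/\theta$ when $\theta\ge1$, and the theorem is trivial when $\theta<1$. \qed

\section{Proof of the decomposition lemma}

\subsection{Proof of Lemma \ref{lem:deconv}}
For $U\subset E$ and $K'\subset K$, define
\[
Z(U,K')=\sum_{A\subset U}(-s)^{|U\setminus A|}\,\pi(A,K'),
\]
so that $Z(\emptyset,K')=1$. We first show that $Z(U,K)>0$ for every $U\subset E$.

We write $U-e$ for $U\setminus\{e\}$. Splitting the sum according to whether a given $e\in U$ belongs to $A$, and if so according to its label, we get
\begin{equation}\label{eq:rec1}
Z(U,K')=-s\,Z(U-e,K')+\sum_{k\in K'}b_{ke}\,Z(U-e,K'-k).
\end{equation}
Splitting instead according to whether a given label $k\in K'$ is used, and if so by which element, we get
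\begin{equation}\label{eq:rec2}
Z(U,K')=Z(U,K'-k)+\sum_{e\in U}b_{ke}\,Z(U-e,K'-k).
\end{equation}

Call the pair $(U,K')$ admissible if $|U|+|K\setminus K'|\le\kappa/\lambda$. We claim that every admissible pair satisfies
\begin{equation}\label{eq:claim}
Z(U,K')>0\qquad\text{and}\qquad Z(U,K')\ge s\,Z(U-e,K')\quad\text{for all }e\in U.
\end{equation}
The proof is by induction on $|U|$, the case $U=\emptyset$ being clear. Let $e\in U$ and $U'=U-e$. The pair $(U',K')$ is admissible, and so is $(U',K'-k)$ for every $k\in K'$. By \eqref{eq:rec2} and the induction hypothesis,
\[
Z(U',K')\le\Bigl(1+\frac1s\sum_{e'\in U'}b_{ke'}\Bigr)Z(U',K'-k)\le2\,Z(U',K'-k),
\]
because $\sum_{e'\in U'}b_{ke'}\le5\kappa=s$. At most $\kappa/\lambda$ labels are missing from $K'$, so
\[
\sum_{k\in K'}b_{ke}\ge\frac1{50}-5\kappa=4s .
\]
Now \eqref{eq:rec1} gives $Z(U,K')\ge(-s+2s)\,Z(U',K')$, which proves \eqref{eq:claim}. Since $|E|\le\kappa/\lambda$, all the pairs $(U,K)$ are admissible.

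Let $\Pi=\sum_{A\subset E}\pi(A,K)$, and set
\[
\varrho(U)=\Pi^{-1}(1-t)^{|U|-|E|}\,Z(U,K)>0 .
\]
Recall that $s=t/(1-t)$. For $W\subset E$, M\"obius inversion gives
\[
\sum_{U\subset W}\varrho(U)\,t^{|W\setminus U|}(1-t)^{|E\setminus W|}
=\Pi^{-1}\sum_{U\subset W}s^{|W\setminus U|}Z(U,K)=\frac{\pi(W,K)}{\Pi}.
\]
Summing over $W$ shows that $\varrho$ has total mass $1$. Let $R$ have law $\varrho$, and let $N$ be an independent set containing each element of $E$ independently with probability $t$. The left-hand side above is then $\P(R\cup N=W)$, and the lemma follows. \qed

\end{document}
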